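\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\Oo}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\TT}{\mathcal T}
\newcommand{\an}{\mathrm{an}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\tp}{\mathrm{tp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Uniform definability of types]{Uniform definability of types in analytic and $T$-convex valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in algebraically closed valued fields with separated analytic structure, of any characteristic, definable types are uniformly definable and form strict pro-definable sets. For $T$-convex valued fields the same holds if $T$ is power bounded, and uniform definability fails otherwise.
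\end{abstract}
\maketitle

\section{Introduction}

Hrushovski and Loeser \cite{HL} study Berkovich spaces by turning a space of definable types into a projective limit of definable sets. The corresponding construction for all definable types, which gives a model-theoretic version of Huber's adic spaces, was carried out for algebraic varieties by Cubides Kovacsics and Ye \cite{CY} and by Cubides Kovacsics, Hils and Ye \cite{CHY}. It has remained open whether it is possible for subanalytic sets. In this paper we show that it is. We also settle the same problem for all o-minimal fields with a $T$-convex valuation.

A theory has {\em uniform definability of definable types} (UDDT) if for each formula $\phi(x,y)$ there is a formula $\psi(y,z)$ such that every definable type $p(x)$ over a model has a $\phi$-definition of the form $\psi(y,c)$. The definable types on a definable set then form a pro-definable set, whose coordinates are the codes of their definitions \cite{HL,CY}. This set is {\em strict} pro-definable if its projection to any finitely many coordinates is definable.

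UDDT holds in o-minimal theories by the theorem of Marker and Steinhorn \cite{MS}. For algebraically, real and $p$-adically closed valued fields it is proved in \cite{CY}, and strictness in \cite{CHY}. Further classes of valued fields are treated in \cite{To,CHY,HH,CVY}. The basis of this work, going back to \cite{CD}, is that polynomials of bounded degree form a finite-dimensional space, in which one can look for a valuation basis. A definable family of analytic functions need not lie in a finite-dimensional space. For the analytic theory below, the strongest earlier results we know of concern only the generically stable types \cite{HL,J}.

Our first setting is the following. Let $K_0$ be an algebraically closed field, complete for a non-trivial valuation of rank one. There is no restriction on its characteristic or on that of its residue field. Let $T^\an$ be the theory of $K_0$ in the language of valued fields, with inversion, expanded by a symbol for each of the separated power series of Lipshitz \cite{L}. Such a series defines a function on a product $\Oo^m\times\M^n$ of copies of the valuation ring and its maximal ideal. The definable sets of $K_0$ are the rigid subanalytic sets.

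\begin{theorem}\label{t1}
The theory $T^\an$ has UDDT, and the definable types on any definable subset of affine space form a strict pro-definable set.
\end{theorem}

For the second setting, let $T$ be a complete o-minimal theory expanding that of real closed fields. A convex subring of a model is {\em $T$-convex} if it is closed under all continuous $\emptyset$-definable functions. The models of $T$ with a proper $T$-convex subring have a complete, weakly o-minimal theory $T_\con$, by \cite{DL}.

\begin{theorem}\label{t2}
If $T$ is power bounded, then $T_\con$ has UDDT, and the definable types on any definable subset of affine space form a strict pro-definable set.
\end{theorem}

This applies for instance to the theory of ${\mathbb R}_\an$. The hypothesis cannot be weakened.

\begin{theorem}\label{t3}
If $T$ is not power bounded, then $T_\con$ does not have UDDT, even for $1$-types.
\end{theorem}

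In Section 2 we reduce the first two theorems to an approximation property for germs of functions at the boundary of $\M$. This property is proved in Sections 3 and 4, and Theorem~\ref{t3} in Section 5. The use of pairs of models in Section 2 follows \cite{CY}, and the induction there is related to Walsberg's proof \cite{W} of the Marker--Steinhorn theorem. The technique of finding a definable type in a chain of sets one coordinate at a time appears in \cite{J}. Our main task is to do this with a bound on the complexity of the type.

\begin{question}\rm
Does Theorem~\ref{t1} extend to henselian fields with analytic structure, such as ${\mathbb C}((t))$?
\end{question}

\noindent
{\em Conventions and Notation.}

We write $\TT$ for $T^\an$ (the {\em algebraically closed case}) or for $T_\con$ with $T$ power bounded (the {\em real case}). Accordingly $\Lambda$ is ${\mathbb Q}$ or the field of exponents of $T$. In the real case we name an element outside $\Oo$, which does not affect the theorems. A model $K$ has valuation $v$, value group $\Gamma_K$ and residue field $k_K$, and $\bar x$ is the residue of $x$. We write $B(a,\gamma)$ for the closed ball $\{x:v(x-a)\geq\gamma\}$, allowing $\gamma=\infty$, and $K\langle a\rangle$ for the model-theoretic algebraic closure of $Ka$ in the field sort. We often write $z\in K$ for tuples.

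We say that $K$ is {\em stably embedded} in $L\succ K$ if all tuples of $L$ have definable type over $K$. This holds for $L=K\langle a\rangle$ whenever $\tp(a/K)$ is definable.

\begin{fact}\label{facts}
(i) Algebraically closed sets of field elements are elementary submodels. In the real case, algebraic closure is definable closure in the sense of $T$, so there are definable Skolem functions.

(ii) Every definable subset of the field is a Boolean combination of balls and, in the real case, intervals.

(iii) The value group is an ordered $\Lambda$-vector space, and its induced structure is o-minimal. In the real case the residue field is a model of $T$, its induced structure is o-minimal, and definable maps between $k$ and $\Gamma$, in either direction, have finite image.

(iv) If $L=K\langle a\rangle$ with $a$ finite, then $\Gamma_L/\Gamma_K$ has finite dimension, and in the real case $k_L$ is finitely generated over $k_K$ as a model of $T$. If $a$ is a single non-zero element with $v(a)\notin\Gamma_K$, then $\Gamma_L=\Gamma_K\oplus\Lambda v(a)$ and $k_L=k_K$.
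\end{fact}

For the real case see \cite{DL,D} and, for (ii), \cite{Ty}. In the algebraically closed case, (ii) is the main theorem of \cite{LR}, and (iii) follows from it as in \cite[Lemma 2.3]{HHM}. Parts (i) and (iv) follow from the next fact, for which see \cite[Theorems 4.5.11, 4.5.15 and 5.5.3]{CL}.

\begin{fact}\label{CL}
(i) Algebraically closed valued fields with the analytic structure of $T^\an$ eliminate quantifiers. Substructures are henselian, and their analytic structure extends uniquely to their algebraic closure.

(ii) Given a term in one variable over a model, $\Oo$ is covered by finitely many annuli (balls with finitely many balls removed) on each of which the term is, outside a finite set, a rational function times a strong unit of the ring of separated analytic functions on that annulus.
\end{fact}

In the algebraically closed case we fix a spherically complete algebraically closed extension $K_1$ of $K_0$ with value group ${\mathbb R}$. It is a model of $T^\an$ by Fact~\ref{CL}(i).

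A set $C$ {\em controls} a subset $Z$ of the field if $Z$ is a Boolean combination of conditions
$$v(x-a)\geq v(b-c),\qquad v(x-a)>v(b-c),\qquad x>a\ \mbox{ (in the real case)},$$
with $a,b,c\in C$. Two elements have the same {\em position} over $C$ if they satisfy the same such conditions. All points of a ball disjoint from $C$ have the same position over $C$. By Fact~\ref{facts}(i),(ii) and compactness, the members of a $\emptyset$-definable family of subsets of the field are controlled by those of a $\emptyset$-definable family of non-empty finite sets.

Finally, we repeatedly use the following observation.

\smallskip
(H) If a set $G$ has at most $d$ elements, and any $d$ conditions from some collection are satisfied by a common element of $G$, then one element of $G$ satisfies them all.

\section{Curve selection with bounded complexity.}

There are three $\emptyset$-definable $1$-types which we call {\em basic}. Over a model $K$, a realisation $s$ satisfies respectively
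\begin{itemize}
\item $v(s)>\Gamma_K$ and $s\neq 0$;
\item $0<v(s)<\Gamma_K^{>0}$;
\item $s\in\Oo$ and $\bar s\notin k_K$, where in the real case we require $0<\bar s<k_K^{>0}$.
\end{itemize}
In the real case we always take $s>0$. The corresponding {\em basic extensions} $K\langle s\rangle$ are denoted by $M_\infty$, $M_0$ and $M_\res$. By Fact~\ref{facts}(iv), a non-zero element $x$ of $M_\infty$ or $M_0$ can be written as
$$x=\alpha s^\lambda(1+\epsilon),\qquad \alpha\in K,\quad\lambda\in\Lambda,\quad v(\epsilon)>0.$$
We call $\lambda$ the {\em slope} of $x$. On $M_0$ we put $w(x):=v(\alpha)$. This is a coarsening of $v$ with value group $\Gamma_K$. In the real case, $M_0$ and $M_\res$ have the same underlying model of $T$, and the valuation of $M_\res$ is $w$, by \cite[3.6]{DL}.

A {\em definable chain} is a $K$-definable family $(X_u:u\in U)$ of non-empty sets, linearly ordered by inclusion. A {\em common point} in $M\succ K$ is a point lying in $X_u(M)$ for all $u\in U(K)$.

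\begin{lemma}\label{basic}
Let $K\models\TT$.

(i) A definable chain of closed balls has a common point in $K$.

(ii) If $x$ is a single element and $\tp(x/K)$ is definable, then $\{v(x-a):a\in K\}$ has a maximum, and $\tp(x/K)$ is realised in a basic extension.

(iii) Let $\preceq$ be a definable linear preorder on a non-empty definable set $Y\subseteq K^r$. Then there are a basic extension $M$ and $y^*\in Y(M)$ with $y^*\preceq y$ for all $y\in Y(K)$.
\end{lemma}

\begin{proof}
(i) In the algebraically closed case this transfers from $K_1$. In the real case, suppose there is no smallest ball. The set of elements lying below some ball of the chain is definable and splits every ball of the chain. So every ball meets a finite set controlling it, and one point of this finite set lies in all of them.

(ii) If no closed ball over $K$ contains $x$, the maximum is attained at $0$. Otherwise let $a\in K$ lie in all such balls. If $v(x-a')>v(x-a)$ with $a'\in K$, then $v(x-a')\notin\Gamma_K$, and the maximum is attained at $a'$. So we may suppose it is attained at $a$, and that $x\neq a$. Either $v(x-a)$ realises a definable cut of $\Gamma_K$, or it equals $v(b)$ with $b\in K$, and the residue of $(x-a)/b$ has a definable non-realised type. By Fact~\ref{facts}(ii),(iii), $x$ has the type of some $a'+b's^{\pm1}$ with $a',b'\in K$ and $s$ basic.

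(iii) We first show that a definable chain of subsets of $K$ has a common point in a basic extension. Over $K_1$ every $1$-type is that of some $a+bs^{\pm1}$. The existence of a common point of this form is a first-order condition, so the algebraically closed case follows. In the real case, let $D$ be the set of elements lying below some member of the chain. By (ii), it is enough that the type cofinal in $D$, or the type coinitial in $K\setminus D$, contains every member. If neither does, some member $X$ is disjoint from an interval $[d,d']$ with $d\in D$ and $d'\notin D$. A member contained in $X$ and lying above $d$ then lies above $d'$, which is absurd. If $D$ is $\emptyset$ or $K$, argue in the same way with a half-line.

Now use induction on $r$, and let $Y_t$ be the fibre of $Y$ over the first coordinate $t$. If some $Y_t$ is coinitial in $Y$, the inductive hypothesis applies. Otherwise Fact~\ref{facts}(i) gives a definable family of non-empty finite sets $b(t)$ of lower bounds for $Y_t$. The sets $\{t':\min b(t')\preceq\min b(t)\}$ form a definable chain. For a common point $t^*$, take $y^*$ minimal in $b(t^*)$.
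\end{proof}

Unless otherwise stated, $K$ is from now on $|\TT|^+$-saturated. Let $M=K\langle s\rangle$ be a basic extension. A subset of $M^n$ is {\em limited} if it is contained in
$$\bigcup_{z\in K^r}G(s,z)$$
for a single $\emptyset$-definable family $G$ of finite sets. So its elements are germs of bounded complexity. Limited sets are closed under finite unions, products and definable finite-valued maps. In the real case $G$ may be taken to be a $T$-definable function, by saturation, so $M_0$ and $M_\res$ have the same limited sets.

\begin{lemma}\label{limited}
Let $C$ be limited.

(i) For any formula $\theta$ over $M$, the sets $\{y\in K:M\models\theta(c,y)\}$, for $c\in C$, belong to one definable family.

(ii) If $C\subseteq M_\infty$ or $C\subseteq M_0$, then its elements have finitely many slopes.

(iii) If $C\subseteq M_0$, $x\in M_0$ and $\{w(x-a):a\in C\}$ has a maximum, then so does $\{v(x-a):a\in C\}$.
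\end{lemma}

\begin{proof}
(i) Suppose $c\in G(s,z)$ and $|G(s,z)|\leq d$. There are $y_1,\ldots,y_d\in K$ such that any $c'\in G(s,z)$ agreeing with $c$ on the formulas $\theta(x,y_i)$ gives the same set as $c$. So the set is defined by a fixed formula in $z,y_1,\ldots,y_d$ and $d$ truth values, since $K$ is stably embedded in $M$.

(ii) For finite $S\subset\Lambda$, the set of $z$ such that all slopes in $G(s,z)$ lie in $S$ is definable. As $|\Lambda|\leq|\TT|$, saturation applies.

(iii) A value $v(x-a)$ which is not maximal has the form $v(a-a')$ with $a'\in C$. By (ii), only finitely many of these have a given image under $w$.
\end{proof}

The approximation property mentioned in the introduction is the following, for $M=M_\infty$ or $M=M_0$.

\smallskip
(A) For each limited $C\subseteq M$ there is a limited $C'\subseteq M$ such that, for every $x\in M$, some $c\in C'$ satisfies $v(x-c)\geq v(x-a)$ for all $a\in C$.

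\begin{lemma}\label{infinity}
$M_\infty$ has property (A).
\end{lemma}

\begin{proof}
Suppose $y\in M_\infty$ and $v(y)$ is bounded below in $\Gamma_K$. Choose $\alpha\in K$ with $v(y-\alpha)$ maximal. The residue field does not grow, so $v(y-\alpha)>\Gamma_K$. We call $\alpha$ the {\em standard part} of $y$.

We include $C$ in $C'$, so may suppose that $\{v(x-a):a\in C\}$ has no maximum. The slopes of the $x-a$ then lie in the finite set of slopes of $C-C$. Choose $a$ for which the slope $\lambda$ is greatest, and put $c:=a+\alpha s^\lambda$, where $\alpha$ is the standard part of $(x-a)s^{-\lambda}$.
\end{proof}

\begin{lemma}\label{reps}
Let $M$ be $M_\infty$ or $M_0$, and let $C,C'\subseteq M$ be limited. There is a limited set $R$ with the following property. If $x\in M$, $c\in C'$, and $v(x-c)\geq v(x-a)$ for all $a\in C$, then some $x'\in R$ has the same position as $x$ over $C$. When $M=M_0$, this holds for $w$ as well as for $v$.
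\end{lemma}

\begin{proof}
Let $S$ be the finite set of slopes of differences of elements of $C\cup C'$. Let $S'$ consist of $S$ and one point from each interval of $\Lambda\setminus S$. Put
$$R:=\{c+\alpha s^\lambda:c\in C',\ \alpha\in K,\ \lambda\in S'\}.$$
We may suppose $x-c=\alpha s^\lambda(1+\epsilon)\neq0$. If $\lambda\in S$, take $x':=c+\alpha s^\lambda$. Then $v(x-x')>v(x-a)$ for all $a\in C$, which suffices.

Otherwise take $x':=c+\alpha s^{\lambda'}$, with $\lambda'\in S'$ in the same interval as $\lambda$. Then $v(x-c)$ and $v(x'-c)$ lie strictly on the same side of each value with slope in $S$. Also $x-c$ and $x'-c$ have the same sign and the same $w$-value, where these are defined. Now use $x-a=(x-c)+(c-a)$.
\end{proof}

A basic extension $M$ is {\em adapted} to the definable chain $(X_u:u\in U)$ if there is $u^*\in U(M)$ with $X_{u^*}\subseteq X_u(M)$ for all $u\in U(K)$. We write $\pi_j$ for the projection to the first $j$ coordinates.

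\begin{lemma}\label{lift}
(i) Every definable chain has an adapted basic extension $M$. In the algebraically closed case we may take $M\neq M_\res$.

(ii) For any such $M$, a common point $b\in M^j$ of $(\pi_jX_u)$ extends to a common point $(b,x)\in M^{j+1}$ of $(\pi_{j+1}X_u)$.
\end{lemma}

\begin{proof}
An adapted $M$ exists by Lemma~\ref{basic}(iii). Choose a $K$-definable family of non-empty finite sets $G(t)\subseteq U$ with $u^*\in G(s)$, and let $Y_t$ be the smallest $X_u$ with $u\in G(t)$. Then $Y_t\subseteq X_u$ for all $u\in U(K)$ whenever $t$ realises $\tp(s/K)$.

(i) Suppose $M=M_\res$ in the algebraically closed case. For each $u\in U$ we have $Y_t\subseteq X_u$ for all $t\in\Oo$ outside boundedly many residue classes. This remains true in $M$, so $Y_t\subseteq X_{u^*}$ for some $t\in K$. Thus the chain has a least member, and every basic extension is adapted.

(ii) The $M$-definable set $E:=\{t:b\in\pi_jY_t\}$ contains $K$. It suffices to find a realisation of $\tp(s/K)$ in $E$. Suppose that $M$ is $M_\infty$ or $M_0$. For all but finitely many $\gamma\in\Gamma_M$, the set of (positive) $t$ with $v(t)=\gamma$ is contained in $E$ or disjoint from $E$. So the definable set of $\gamma$ for which it is contained in $E$ includes all but finitely many elements of $\Gamma_K$. In $\Gamma_M$ there is no least element above $\Gamma_K$, and no greatest positive element below $\Gamma_K^{>0}$. By o-minimality, the set therefore contains an element in the cut of $v(s)$. For $M_\res$, argue in the same way with residue classes and the o-minimality of $k_M$.
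\end{proof}

\begin{proposition}\label{selection}
Let $\mathcal X$ be a $\emptyset$-definable family of subsets of $K^m$. Suppose that $M$ is $M_\infty$ or $M_0$ and has property (A). Then one limited subset of $M^m$ contains a common point of every definable chain of members of $\mathcal X$ to which $M$ is adapted. In the real case, (A) for $M_0$ also gives this conclusion for $M_\res$.
\end{proposition}

\begin{proof}
Suppose a limited set $R_j\subseteq M^j$ contains a common point of the $j$th projection of each such chain. The fibres of the sets $\pi_{j+1}X(M)$, for $X\in\mathcal X$, over points of $R_j$ are all controlled by one limited set $C$. Take $C'$ from (A) and $R$ from Lemma~\ref{reps}. By Lemma~\ref{lift}(ii), we may put $R_{j+1}:=R_j\times R$.
\end{proof}

\begin{proposition}\label{uddt}
If $M_0$ has property (A), then $\TT$ has UDDT.
\end{proposition}

\begin{proof}
By Lemmas~\ref{infinity} and \ref{lift}(i) and Proposition~\ref{selection}, for each $\emptyset$-definable family $\mathcal X$ there is a $\emptyset$-definable family $G$ of finite sets such that:

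\smallskip
$(*)$ for every definable chain of members of $\mathcal X$, there are $z\in K$ and $s$ realising a basic type such that $G(s,z)$ meets all members of the chain.
\smallskip

\noindent
For each formula defining the chain this is a first-order statement, so $(*)$ holds in every model.

Let $\Sigma$ be the common theory of all stably embedded elementary pairs of models of $\TT$, and let $(L,K)$ be a $|\TT|^+$-saturated model of $\Sigma$. Every definable type is realised in a stably embedded pair. So by compactness it suffices to show that $K$ is stably embedded in $L$. By induction, suppose that $e$ is a finite tuple from $L$ with $\tp(e/K)$ definable, put $L':=K\langle e\rangle$, and let $a\in L$. We show that $\{y\in K:\phi(e,a,y)\}$ is definable. Let the finite set $H(e,y)$ control $\phi(e,x,y)$, with $H$ $\emptyset$-definable, and put $C:=\bigcup_{y\in K}H(e,y)$.

\medskip
\noindent
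{\em Case 1.} The values $v(a-c)$, for $c\in C$, have a maximum $\rho=v(a-c_0)$.

We may suppose $\rho\neq\infty$. We first find an o-minimal sort $S\in\{\Gamma,k\}$, an element $\beta\in S_L$ and an $L'$-definable family of sets $D_y\subseteq S$ such that
$$\phi(e,a,y)\iff\beta\in D_y\qquad(y\in K).$$
In the algebraically closed case take $\beta=\rho$, since $a$ has the same position over $C$ as a generic element of $B(c_0,\rho)$. In the real case with $\rho\notin\Gamma_{L'}$ take $\beta=\rho$ again, since the position is determined by $\rho$ and the sign of $a-c_0$. In the real case with $\rho=v(d)$ and $d\in L'$, let $\beta$ be the residue of $(a-c_0)/d$.

Let the finite tuple $\alpha$ generate $S_{L'}$ over $S_K$. Each boundary point of each $D_y$ has the form $g(\alpha,u)$, with $u\in S_K$ and $g$ $\emptyset$-definable in the o-minimal structure $S$. By saturation, finitely many functions $g$ suffice. The relation `$g(\alpha,u)$ is the $i$th boundary point of $D_y$' is definable in $K$, since $K$ is stably embedded in $L'$. For the same reason it is definable which of the boundary points and intervening intervals belong to $D_y$.

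Finally, $\Sigma$ implies that $S_K$ is Dedekind complete in $S_L$. By \cite{MS}, the relations $\beta<g(\alpha,u)$ and $\beta=g(\alpha,u)$ are therefore definable in $u$. So $\beta\in D_y$ is definable in $y$.

\medskip
\noindent
{\em Case 2.} There is no maximum.

For $y,z\in K$ put $\delta(y):=\max\{v(a-c):c\in H(e,y)\}$ and $B_z:=B(a,\delta(z))$. Each $B_z$ has the form $B(c,v(c-c'))$ with $c,c'\in C$, so is defined over $L'$. Hence the sets
$$X_z:=\{y\in K:H(e,y)\cap B_z\neq\emptyset\}=\{y\in K:\delta(y)\geq\delta(z)\}$$
are definable in $K$. By saturation they belong to one $\emptyset$-definable family $\mathcal X$.

In a stably embedded pair, the relation $\delta(y)\geq\delta(z)$ is definable in the small model for all $e$ and $a$. So in such a pair $(*)$ applies to the chain $(X_z)$ whenever its members lie in $\mathcal X$. This assertion is a sentence in the language of pairs, so it holds in $(L,K)$. Thus $(X_z)$ has a common point $y^*$ in a basic extension $M=K\langle s\rangle$.

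Amalgamate $L'$ and $M$ so that $\tp(L'/M)$ is the definable extension of $\tp(L'/K)$. The finite set $H(e,y^*)$ meets every $B_z$, so one of its elements $a^*$ lies in all of them. For each $y\in K$, some $B_z$ is disjoint from $H(e,y)$, and hence $\phi(e,a,y)$ is equivalent to $\phi(e,a^*,y)$. But $\tp(e,a^*/K)$ is definable, because $a^*\in K\langle s,e\rangle$ and $\tp(s,e/K)$ is definable.
\end{proof}

\begin{proposition}\label{strict}
If $\TT$ has UDDT, then the definable types on any definable subset of affine space form a strict pro-definable set.
\end{proposition}

\begin{proof}
A {\em tower} over $K$ is the result $K\langle s_1,\ldots,s_N\rangle$ of finitely many successive basic extensions. Finitely many formulas, including one defining the given set, can be coded by a single formula $\phi$.

\smallskip
{\em Claim.} For any model $K$, any definable $p\in S_n(K)$ and any $\phi$, the $\phi$-part of $p$ is realised in a tower over $K$.

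{\em Proof of Claim.} We use induction on $n$. Write $p=\tp(e,a/K)$ with $a$ a single element, and let $H$ be as above. In the algebraically closed case, let $\mathcal B(e,y)$ consist of the whole field and the balls controlled by $H(e,y)$. In the real case, let it consist of the non-empty final segments controlled by $H(e,y)$. It has at most $d$ members, say, and $\phi(e,x,y)$ is a Boolean combination of them. Each member has a uniformly definable generic type, which for a final segment means the type coinitial in it.

Let $B_y$ be the smallest member of $\mathcal B(e,y)$ containing $a$. The relation $B_y\subseteq B_{y'}$ is a definable linear preorder on tuples from $K$. By Lemma~\ref{basic}(iii), there are a basic extension $M$ and $y^*\in M$ such that, when $(e,a)$ realises $p|M$, we have $B_{y^*}\subseteq B_y$ for all $y\in K$. For $y\in K$, a member of $\mathcal B(e,y)$ then contains $a$ if and only if it contains $B_{y^*}$, that is, if and only if it belongs to the generic type of $B_{y^*}$. So this generic type agrees with $a$ on all formulas $\phi(e,x,y)$ with $y\in K$.

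Consider the formulas in $e,y^*,y_1,\ldots,y_d$ which say that the generic type of some member of $\mathcal B(e,y^*)$ gives prescribed truth values to the $\phi(e,x,y_i)$. By induction, some $e'$ in a tower over $M$ satisfies the same instances of these formulas over $M$ as $e$. By (H), some member of $\mathcal B(e',y^*)$ has a generic type which gives the required truth values for all $y\in K$. By Lemma~\ref{basic}(ii), this type is realised after one more basic extension. This proves the claim.

\smallskip
Now let $K$ be sufficiently saturated, and let $\psi(y,z)$ be a uniform definition for $\phi$. Let $D$ be the set of $c$ such that $\psi(y,c)$ is the $\phi$-definition of a definable type. It is type-definable, because the space of definable types is pro-definable.

Fix a sequence of basic types and a $\emptyset$-definable family $G$ of finite sets. By (H), the set of $c$ such that an element of some $G(s_1,\ldots,s_N,z)$, with $z\in K$, has $\phi$-definition $\psi(y,c)$ is a definable subset of $D$. By the claim these subsets cover $D$, so finitely many of them do.
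\end{proof}

\section{The algebraically closed case.}

We prove (A) for $M=M_0=K\langle s\rangle$. We treat first the germs of definable functions, using their Laurent coefficients, and then pass to algebraic germs by an orthogonalisation argument. We do not assume that the field of germs is defectless.

Let $F_0$ be the substructure generated by $K$ and $s$, and let $F$ be its definable closure. By Fact~\ref{CL}(i), $M$ is the algebraic closure of the field $F_0$, all field automorphisms of $M$ over $F_0$ are elementary, and $F$ is the perfect hull of $F_0$. A subset of $F^n$ is {\em $F$-limited} if it is contained in $\{g(s,z):z\in K^r\}$ for a single $\emptyset$-definable function $g$.

For a separated power series $f$ whose last two variables range over $\M$, put
$$h(\xi,z):=\beta f(c,\xi,\alpha/\xi),\qquad 0<v(\xi)<v(\alpha).$$
Here $z=(\beta,c,\alpha)$ ranges over $Z:=K\times(\Oo^m\times\M^n)\times(\M\setminus\{0\})$. We call $h$ a {\em Laurent family}. Every element of $F_0$ has the form $h(s,z)$ for some $h$ and some $z\in Z$. Indeed, apply Fact~\ref{CL}(ii), and expand the functions $1/(\xi-a)$ which occur as geometric series in $\xi$ or $\alpha/\xi$, with $v(\alpha)$ small.

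Finitely many Laurent families can be merged into one by adding parameters. So by saturation, each $F$-limited subset of $F$ lies in a single Laurent family, after applying a power of Frobenius in positive characteristic.

Fix a Laurent family $h$. If $f=\sum f_{jl}(c)\xi^j\zeta^l$, then the coefficient of $\xi^i$ in $h$ is
$$a_i(z):=\beta\sum_l f_{i+l,l}(c)\alpha^l.$$
The sum is again a separated power series, so $a_i$ is $\emptyset$-definable. So is the function $\delta(z,z'):=w(h(s,z)-h(s,z'))$.

\begin{lemma}\label{laurent}
There is a finite set $S\subset{\mathbb Z}$ such that, in every model,
$$\delta(z,z')=\min_{i\in S}v(a_i(z)-a_i(z'))=\min_{i\in{\mathbb Z}}v(a_i(z)-a_i(z')).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{limited}(ii), the slopes of the differences $h(s,z)-h(s,z')$ lie in a finite set, which works in every model. It suffices to argue in $K_1$. Suppose a convergent Laurent series $\sum d_i\xi^i$ has value $\gamma+\lambda v(\xi)$ whenever $v(\xi)>0$ is small. Then $\min_i(v(d_i)+it)=\gamma+\lambda t$ for all small $t>0$. Hence $\lambda\in{\mathbb Z}$, $v(d_\lambda)=\gamma$, and $v(d_i)\geq\gamma$ for all $i$. If instead the series vanishes for such $\xi$, then all $d_i$ are zero.
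\end{proof}

For $b\in K^S$ put $\gamma_b(z):=\min_{i\in S}v(a_i(z)-b_i)$. By the lemma,
\begin{equation}\label{cauchy}
\delta(z,z')\geq\min(\gamma_b(z),\gamma_b(z')).
\end{equation}

\begin{lemma}\label{limit}
There is an $F$-limited set which contains, for each $b\in K^S$, an element $x$ such that $w(x-h(s,z))\geq\gamma_b(z)$ for all $z\in Z(K)$.
\end{lemma}

\begin{proof}
For each $\emptyset$-definable function $g$, the set of $b$ for which some $x=g(s,u)$ with $u\in K$ works is definable. By saturation, it is therefore enough to find $x\in F$ for a given $b$. If $\gamma_b$ has a maximum, at $z_0$, take $x=h(s,z_0)$. Otherwise let $\gamma_0$ be its supremum.

\medskip
\noindent
{\em Case 1.} $\gamma_0=\infty$.

Choose $z^*\in Z(M_\infty)$ with $\gamma_b(z^*)>\Gamma_K$. For $\xi\in K$, let $g(\xi)$ be the standard part of $h(\xi,z^*)$ when this exists, and $0$ otherwise. Then $g$ is definable in $K$. Let $z\in Z(K)$, and let $\gamma<\gamma_b(z)$ lie in $\Gamma_K$. By (\ref{cauchy}) in $M_\infty$, we have $v(h(\xi,z^*)-h(\xi,z))>\gamma$ whenever $v(\xi)>0$ is small. As $\Gamma_K$ is convex in $\Gamma_{M_\infty}$, it follows that $v(g(\xi)-h(\xi,z))>\gamma$ for all $\xi\in K$ with $v(\xi)>0$ small. So $x:=g(s)$ works.

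\medskip
\noindent
{\em Case 2.} $\gamma_0\in\Gamma_K$.

After scaling, $\gamma_0=0$. The image of $\gamma_b$ contains an interval with right endpoint $0$, so there is $z^*\in Z(M)$ with $\gamma_b(z^*)=-v(s)$. Take the successive minimal polynomials of the coordinates of $z^*$ over $F_0$. They give a system
$$P_1(s;Y_1)=P_2(s;Y_1,Y_2)=\cdots=P_r(s;Y_1,\ldots,Y_r)=0,$$
where $P_j$ is monic in $Y_j$ and the coefficients come from Laurent families. Let $d$ be the product of the degrees. Every solution is conjugate to $z^*$ over $F_0$. Hence there is $\epsilon>0$ in $\Gamma_K$ with the following property.

\smallskip
$(\dagger)$ The coefficients are defined on $A:=\{\eta:0<v(\eta)<\epsilon\}$, and each point $(\eta,z)$ of $\mathcal C:=\{(\eta,z):\eta\in A,\ P_j(\eta;z)=0\mbox{ for all }j\}$ has $z\in Z$ and $\gamma_b(z)=-v(\eta)$.

\smallskip
{\em Claim.} If $(\dagger)$ holds, there are points $(\eta_j,z_j)\in\mathcal C$ and scalars $\mu_j$, for $1\leq j\leq 2d$, such that $x:=\sum_j\mu_jh(s,z_j)$ satisfies $w(x-h(s,z))\geq-v(\eta)$ for all $(\eta,z)\in\mathcal C$.

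{\em Proof of Claim.} This is a first-order statement about $b$, $\epsilon$ and the parameters of the $P_j$, so we may work in $K_1$. There $\mathcal C$ is a rigid analytic curve, finite and flat of degree $d$ over $A$. The functions $a_i(z)$ are analytic on $\mathcal C$. Indeed, by the maximum principle, on each affinoid subdomain the coordinates with values in $\Oo$ are power bounded, and those with values in $\M$ are topologically nilpotent.

Let $V$ be the $\Oo$-module of analytic functions $\varphi$ on $\mathcal C$ such that $v(\varphi(\eta,z))\geq-v(\eta)$ everywhere. Fix $i\in{\mathbb Z}$. By (\ref{cauchy}) and Lemma~\ref{laurent}, any two of the balls $B(a_i(z),-v(\eta))$ meet. By spherical completeness there is $b_i'\in K_1$ with $a_i-b_i'\in V$.

Choose points $Q_j=(\eta_j,z_j)$ of $\mathcal C$, for $1\leq j\leq 2d$, with the $\eta_j$ distinct and of value $\epsilon/3$. We show that
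\begin{equation}\label{jensen}
\varphi\in V\mbox{ and }\varphi(Q_1)=\cdots=\varphi(Q_{2d})=\kappa\quad\Longrightarrow\quad v(\kappa)\geq0.
\end{equation}
Suppose $v(\kappa)<0$. Let $\sum n_i\eta^i$ be the norm of $\kappa-\varphi$ from $\mathcal C$ to $A$, and put $N(t):=\min_i(v(n_i)+it)$. For small $t>0$ we have $N(t)=d\,v(\kappa)<0$. The function $N$ is concave, and its slope drops by at least $2d$ at $t=\epsilon/3$, because the norm vanishes at the $\eta_j$. Therefore
$$N(2\epsilon/3)\leq d\,v(\kappa)-2d\epsilon/3.$$
But $\varphi\in V$ gives $N(2\epsilon/3)\geq d\min(v(\kappa),-2\epsilon/3)$, which is strictly larger. This proves (\ref{jensen}).

Let $W\subseteq K_1^{2d}$ be the image of $V$ under evaluation at the $Q_j$. It is a bounded $\Oo$-module containing ${\bf 1}=(1,\ldots,1)$. Its gauge is a norm on its linear span, and ${\bf 1}$ has norm one by (\ref{jensen}). The Hahn--Banach theorem holds over spherically complete fields \cite{I}. So there is a linear form $\mu=(\mu_j)$ with $\mu({\bf 1})=1$ and $\mu(W)\subseteq\Oo$. Then
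$$\sum_j\mu_ja_i(z_j)-b_i'\in\Oo\qquad\mbox{for all }i\in{\mathbb Z}.$$
Hence, for $(\eta,z)\in\mathcal C$, all Laurent coefficients of $\sum_j\mu_jh(\xi,z_j)-h(\xi,z)$ have value at least $-v(\eta)$. The claim follows as in Lemma~\ref{laurent}.

\smallskip
Given any $z\in Z(K)$, choose $(\eta',z')\in\mathcal C(K)$ with $-v(\eta')>\gamma_b(z)$. The claim and (\ref{cauchy}) give $w(x-h(s,z))\geq\gamma_b(z)$.
\end{proof}

\begin{lemma}\label{chainF}
For each $F$-limited $C\subseteq F$ there is an $F$-limited $C'\subseteq F$ with the following property. Let $(B_u)$ be an $M$-definable family of closed balls, and let $U$ be $K$-definable. If the balls $B_u$, for $u\in U(K)$, are nested and all meet $C$, then some element of $C'$ lies in all of them.
\end{lemma}

\begin{proof}
Applying Frobenius if necessary, we may suppose that $C=\{h(s,z):z\in Z(K)\}$ for a Laurent family $h$. We may also suppose that no element of $C$ lies in all the balls. Let $\gamma_u\in\Gamma_K$ be the image under the coarsening of the radius of $B_u$.

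There is no greatest $\gamma_u$. For otherwise, starting from a ball where the greatest value is attained, choose balls $B_{u_1}\supset B_{u_2}\supset\cdots$ and $c_n\in C\cap(B_{u_n}\setminus B_{u_{n+1}})$. The values $v(c_n-c_{n+1})$ are distinct, while $w(c_n-c_{n+1})$ is constant. This contradicts Lemma~\ref{limited}(ii).

The set of $(u,z)\in U(K)\times Z(K)$ with $h(s,z)\in B_u$ is definable in $K$, as is the map $u\mapsto\gamma_u$. By Lemma~\ref{laurent}, for each $i\in S$ the corresponding balls $B(a_i(z),\gamma_u)$ form a definable chain. By Lemma~\ref{basic}(i), there is $b\in K^S$ with $\gamma_b(z)\geq\gamma_u$ for all these pairs. Take $x$ from Lemma~\ref{limit}. Given $u$, choose a pair $(u',z')$ with $\gamma_{u'}>\gamma_u$. Then $h(s,z')\in B_u$ and $w(x-h(s,z'))>\gamma_u$, so $x\in B_u$.
\end{proof}

\begin{lemma}\label{gram}
Let $\mathcal Q\subseteq F^d$ be $F$-limited. There is an $F$-limited set of bases of $F^d$ with the following property. Let ${\bf x}\in M^d$, and put $\nu(Q):=v(Q\cdot{\bf x})$. Then one of these bases $(e_1,\ldots,e_d)$ satisfies
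$$\nu(Q)=\min_i\,(v(\alpha_i)+\nu(e_i))\qquad\mbox{for all }Q=\textstyle\sum\alpha_ie_i\in\mathcal Q.$$
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being clear. We may suppose that $\mathcal Q=\{g(s,z):z\in K^r\}$. Let $\mathcal Q_1$ consist of the vectors of $\mathcal Q$ with non-zero last coordinate, scaled so that this coordinate is $1$. Apply the inductive hypothesis to the remaining vectors of $\mathcal Q$ together with $\mathcal Q_1-\mathcal Q_1$. This gives $e_1,\ldots,e_{d-1}$.

Put $e:=(0,\ldots,0,1)$, and write $Q=e+\sum_{i<d}\alpha_i(Q)e_i$ for $Q\in\mathcal Q_1$. The $\alpha_i(Q)$ lie in an $F$-limited set independent of ${\bf x}$. For $Q,Q'\in\mathcal Q_1$,
$$v(\alpha_i(Q)-\alpha_i(Q'))+\nu(e_i)\geq\nu(Q-Q')\geq\min(\nu(Q),\nu(Q')).$$
So if $\nu(e_i)\neq\infty$, the balls $B(\alpha_i(Q),\nu(Q)-\nu(e_i))$ are nested. Let $\alpha_i^*$ be the common point given by Lemma~\ref{chainF}. If $\nu(e_i)=\infty$, put $\alpha_i^*:=0$. With $e_d:=e+\sum_{i<d}\alpha_i^*e_i$ we have
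$$Q=e_d+\sum_{i<d}(\alpha_i(Q)-\alpha_i^*)e_i.$$
Each term of the sum has $\nu$-value at least $\nu(Q)$, and hence so does $e_d$. The ultrametric inequality now gives the required equality.
\end{proof}

\medskip
\noindent
{\bf Proof of Theorem~\ref{t1}.}
By Propositions~\ref{uddt} and \ref{strict}, it suffices to prove (A) for $M$. Let $C\subseteq\bigcup_zG(s,z)$. The polynomials $\prod_{a\in G(s,z)}(X-a)$ form an $F$-limited set $\mathcal Q$, and have degree less than $d$, say. Apply Lemma~\ref{gram}, identifying $F^d$ with the polynomials of degree less than $d$. Let $C'$ be the set of roots of the resulting basis polynomials. It is limited.

Given $x\in M$, take the basis $(e_i)$ corresponding to ${\bf x}=(1,x,\ldots,x^{d-1})$. Suppose that some $a\in C$ is strictly closer to $x$ than every root of every $e_i$. Factorising the $e_i$, we find that $e_i(x)\neq0$ and $v(e_i(a)-e_i(x))>v(e_i(x))$ for all $i$. Choose $Q=\sum\alpha_ie_i\in\mathcal Q$ with $Q(a)=0$. Then
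$$v(Q(x))=v(Q(x)-Q(a))>\min_iv(\alpha_ie_i(x))=v(Q(x)),$$
which is absurd. So a root closest to $x$ is as required. \hfill$\Box$

\section{The power bounded case.}

Here there are no Laurent coefficients. We use instead that a $T$-definable germ at the boundary of $\M$ extends across it. Write $M$ for the common underlying field of $M_0$ and $M_\res$. The first step is a case of Proposition~\ref{selection} which does not need (A).

\begin{lemma}\label{kchain}
Let $\mathcal X$ be a $\emptyset$-definable family of subsets of $K^m$. One limited subset of $M_\res^m$ contains a common point of every definable chain $(P_\tau:\tau\in k_K,\ 0<\tau<\tau_0)$ of members of $\mathcal X$ such that $P_\tau\subseteq P_{\tau'}$ for $\tau\leq\tau'$.
\end{lemma}

\begin{proof}
Taking $\tau=\bar s$ shows that $M_\res$ is adapted to the chain. We work in $M_\res$ and proceed one coordinate at a time. Let $b$, from a fixed limited set, be a common point of $(\pi_jP_\tau)$, and let $Z_\tau$ be the fibre of $\pi_{j+1}P_\tau$ over $b$. For $\tau\in k_K$, each $Z_\tau$ is controlled by a finite subset of a non-empty limited set $C$ which does not depend on the chain. By Lemma~\ref{lift}(ii), these $Z_\tau$ have a common point $x\in M$. We must replace $x$ by an element of a fixed limited set.

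Let $\rho(\tau)\in\Gamma_K\cup\{\pm\infty\}$ be the infimum of the $\gamma\in\Gamma_K$ such that $\{x':w(x'-x)\geq\gamma\}\subseteq Z_\tau$. This function is definable in $M_\res$, so it has finite image by Fact~\ref{facts}(iii). Let $\rho=\rho(\tau_1)$ be its greatest value for $\tau\in k_K$. Every $x'$ with $w(x'-x)>\rho$ is a common point. So we may suppose that $x\notin C$, and that $w(x-a)\leq\rho$ for all $a\in C$.

A $w$-ball about $x$ of radius less than $\rho$ is not contained in $Z_{\tau_1}$, so it meets the finite set controlling $Z_{\tau_1}$. Hence $w(x-a)=\rho$ for some $a\in C$. By Lemma~\ref{limited}(iii), $\{v(x-a):a\in C\}$ has a maximum. Now apply Lemma~\ref{reps} with $C'=C$.
\end{proof}

\medskip
\noindent
{\bf Proof of Theorem~\ref{t2}.}
Again it suffices to prove (A) for $M_0$. We may suppose that $C=\{h(s,z):z\in K^r\}$ and $x=g(s)$, where $h$ and $g$ are $T$-definable over $K$. By Lemma~\ref{limited}(iii), we may also suppose that the definable set $\{w(x-a):a\in C\}$ has no maximum. Let $\gamma_0$ be its supremum.

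For each $\gamma<\gamma_0$ there are $z\in K^r$ and $\tau>0$ in $k_K$ such that
$$v(g(\xi)-h(\xi,z))\geq\gamma\qquad\mbox{whenever }\xi\in\Oo\mbox{ and }0<\bar\xi\leq\tau.$$
Definable maps $\Gamma\to k$ have finite image, so one value $\tau=\tau_0$ works for all $\gamma<\gamma_0$. Choose $u\in K$ with $\bar u=\tau_0$, and consider the $T$-definable function
$$e(t):=\inf_z\ \sup_{t\leq\xi\leq u}|g(\xi)-h(\xi,z)|.$$
If $t<u$ is a positive unit of $\Oo$, then $e(t)\leq|c|$ whenever $v(c)<\gamma_0$. Thus $v(e(t))\geq\gamma_0$.

\medskip
\noindent
{\em Case 1.} $\gamma_0\in\Gamma_K$.

For $0<\tau<\tau_0$, the set
$$P_\tau:=\{z:v(g(\xi)-h(\xi,z))\geq\gamma_0\mbox{ whenever }\tau<\bar\xi<\tau_0\}$$
is non-empty. In its definition we may replace $g$ by $h(\cdot,z_0)$ for any $z_0\in P_\tau$. So the $P_\tau$ belong to a definable family which does not depend on $g$. By Lemma~\ref{kchain}, they have a common point $z^*$ in a fixed limited subset of $M_\res^r$. By Lemma~\ref{limited}(i), the set
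$$\{(\xi,\eta)\in K^2:w(\eta-h(\xi,z^*))\geq\gamma_0\}$$
belongs to a fixed definable family. When $0<\bar\xi<\tau_0$, its fibre over $\xi$ is $B(g(\xi),\gamma_0)$. Skolem functions now give a function $g'$, from a fixed definable family, with $v(g'(\xi)-g(\xi))\geq\gamma_0$ for these $\xi$. Put $c:=g'(s)$, evaluated in $M_\res$. Then $c$ lies in a fixed limited set, and $w(x-c)\geq\gamma_0>w(x-a)$ for all $a\in C$.

\medskip
\noindent
{\em Case 2.} $\gamma_0=\infty$.

Now $e(t)=0$ for all positive units $t<u$. By the o-minimality of $T$, also $e(t)=0$ for some positive $t\in\M$. For $\gamma\in\Gamma_K$, the sets
$$\{z:v(g(\xi)-h(\xi,z))\geq\gamma\mbox{ for all }\xi\in[t,u]\}$$
form a definable chain to which $M_\infty$ is adapted. As before, they belong to a fixed definable family. By Lemma~\ref{infinity} and Proposition~\ref{selection}, they have a common point $z^*$ in a fixed limited subset of $M_\infty^r$. For $\xi\in K$ with $t\leq\xi\leq u$, the standard part of $h(\xi,z^*)$ is $g(\xi)$. By Lemma~\ref{limited}(i), the restriction of $g$ to $[t,u]$ therefore belongs to a fixed definable family. In $M_0$ we have $t<s<u$, so $x$ itself lies in a fixed limited set. \hfill$\Box$

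\section{The exponential case.}

Suppose now that $T$ is not power bounded, and let $K\models T_\con$ be $\aleph_1$-saturated. By Miller's dichotomy \cite{Mi}, there is a definable isomorphism of ordered groups $\exp:(K,+)\to(K^{>0},\cdot)$. We normalise it so that $\exp(1)=2$. We shall use it to store arbitrarily many independent parameters in one definable cut.

Call a proper definable initial segment $D$ of $K$ {\em good} if $0\in D$ and $D+1=D$. The downward closure $D_0$ of $\Oo$ is good. If $D$ is good, then
$$H(D):=\{x:|x|\leq\exp d\mbox{ for some }d\in D\}$$
is a proper convex subgroup containing $1$. So for $a\geq0$, the downward closure $E(a,D)$ of $a+H(D)$ is good. For any set $E\subseteq K$ put
$$\partial E:=\{x:E+\exp x=E\}.$$
The translations preserving $E(a,D)$ are exactly those by elements of $H(D)$. Hence $\partial E(a,D)=D$.

\medskip
\noindent
{\bf Proof of Theorem~\ref{t3}.}
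By weak o-minimality, every definable initial segment is the definition of the formula $y<x$ for some definable $1$-type. Suppose for a contradiction that they all belong to one definable family $(E_z:z\in K^r)$.

Define countable sets $\mathcal D_i$ of good segments, starting with $\mathcal D_0:=\{D_0\}$. Given $\mathcal D_{i-1}$, choose $b_i\in K$ above $H(D)$ for all $D\in\mathcal D_{i-1}$, and put
$$\mathcal D_i:=\{E(jb_i,D):j\in{\mathbb N},\ D\in\mathcal D_{i-1}\}.$$
For $l\in{\mathbb N}$, the segment $E(jb_i,D)$ contains $lb_i$ if and only if $l\leq j$.

Let $n>r$. For $1\leq i\leq n$ and $l\in{\mathbb N}$, let $\theta_{i,l}(z)$ be the formula
$$lb_i\in\partial^{\,n-i}E_z\ \wedge\ (l+1)b_i\notin\partial^{\,n-i}E_z.$$
For fixed $i$, these are instances of one formula. Given $j_1,\ldots,j_n\in{\mathbb N}$, choose $z$ with
$$E_z=E(j_nb_n,E(j_{n-1}b_{n-1},\ldots,E(j_1b_1,D_0)\ldots)).$$
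Then $\theta_{i,l}(z)$ holds if and only if $l=j_i$. So these formulas form an ict-pattern of depth $n$, and $K^r$ has dp-rank at least $n$. However, weakly o-minimal theories are dp-minimal \cite[Theorem 4.1]{DGL} and dp-rank is subadditive \cite{KOU}, so $K^r$ has dp-rank at most $r$. This is a contradiction. \hfill$\Box$

\end{document}
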